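\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{titlesec}
\titleformat{\section}[block]{\bfseries\filcenter}{{\upshape\S\,\thesection\enspace}}{.5em}{}

\newtheorem{df}{Definition}[section]
\newtheorem{thm}[df]{Theorem}
\newtheorem{prop}[df]{Proposition}
\newtheorem{cor}[df]{Corollary}
\newtheorem{ex}[df]{Example}
\newtheorem{lem}[df]{Lemma}

\newcommand{\pf}{\noindent{\sc Proof.}\ }
\newcommand{\pfend}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\stars}{\medskip\centerline{\textbf{\small *\qquad *\qquad *\qquad *\qquad *}}\smallskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ga}{\Gamma}
\newcommand{\da}{\partial}
\newcommand{\co}{\colon\thinspace}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ld}{\mathfrak{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
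\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hB}{\widehat{B}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{{\bf Ehresmann doubles\\ for arbitrary pairs of Dirac structures}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mackenzie proved that Lie algebroid structures on dual vector bundles form a Lie bialgebroid precisely when they make the cotangent a double Lie algebroid. A Lie bialgebroid amounts to two complementary Dirac structures in a Courant algebroid, and in this paper we remove the hypothesis that they be complementary. We show that pairs of Dirac structures on whose intersection the anchor is injective are equivalent to double Lie algebroids carrying a closed 2--form which is nondegenerate in a weak sense. Mackenzie's theorem is the case in which the form is symplectic.

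We then show that every pair of Dirac structures is the restriction of such a pair to a transversal, and that it is the restriction of a Lie bialgebroid if and only if one class in the odd complex $K$--theory of the base vanishes.

When the intersection has constant rank there is a smallest such Lie bialgebroid, and its germ is unique. In particular every quasi--Lie bialgebroid determines a Lie bialgebroid on a larger base, and hence a cotangent double.
\end{abstract}

\section*{INTRODUCTION}

A Lie bialgebroid $(A,A^*)$ has two doubles. Liu, Weinstein and Xu \cite{LWX} made $A\oplus A^*$ into a Courant algebroid, and showed that Lie bialgebroids are the same as \emph{Manin triples}: Courant algebroids $E$ with two Dirac structures $A$ and $B$ such that $E=A\oplus B$. Mackenzie \cite{Mac} introduced double Lie algebroids, the infinitesimal counterparts of Ehresmann's double groupoids, and proved that Lie algebroid structures on $A$ and $A^*$ form a Lie bialgebroid if and only if they make $T^*A$ a double Lie algebroid \cite[Theorem 4.1]{Mac}.

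Mackenzie's theorem has since been put in several other forms. Voronov \cite{Vor} expressed it by commuting homological vector fields. Gracia-Saz, Jotz Lean, Mackenzie and Mehta \cite{GJMM} described double Lie algebroids by representations up to homotopy, and Jotz Lean \cite{Jotz} related them to Lie 2--algebroids. Bursztyn, Cabrera and del Hoyo \cite{BCdH} showed that the cotangent doubles are exactly the symplectic double Lie algebroids. In each of these forms the theorem concerns complementary Dirac structures.

That is a severe restriction. In $TM\oplus T^*M$, with $A=TM$, it admits the Poisson structures and excludes all other Dirac structures. Further, a Dirac structure need have no Dirac complement at all, and this is why quasi--Lie bialgebroids have to be considered. Let us call $(E;A,B)$ a \emph{Dirac triple} if $A$ and $B$ are any two Dirac structures in a Courant algebroid $E$ on a base $M$. The dimension of $A\cap B$ may vary from point to point. We ask for the double Lie algebroid of such a triple.

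The answer has three parts. The first, Theorem \ref{thm:manin}, keeps the base fixed. We say that the triple is \emph{admissible} if
\begin{equation}\label{eq:adm}
A\cap B\cap\ker\rho=0,
\end{equation}
where $\rho$ is the anchor. We prove that admissible triples are equivalent to double Lie algebroids $(D;A,B;M)$ equipped with a \emph{Manin form}. This is an invariant closed 2--form subject to a condition analogous to that which defines presymplectic groupoids \cite{BCWZ}. Thus (\ref{eq:adm}) is necessary as well as sufficient, and the Courant algebroid can be recovered from the double. The form is symplectic exactly when $A\cap B=0$, and then $D=T^*A$.

The second part, Theorem \ref{thm:slice}, makes no hypothesis on the triple. A Dirac triple can be restricted to any submanifold transverse to the anchors of both Dirac structures, and we call the result a \emph{slice}. Every Dirac triple is a slice of an admissible one, and so has a double on a larger base. It is natural to hope that this double could always be taken to be a cotangent double. This is false, and we determine the obstruction: the triple is a slice of a Manin triple if and only if a class
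$$
\kappa(A,B)\in K^{-1}(M)
$$
is zero. The class depends only on the underlying Lagrangian subbundles, so the brackets contribute no obstruction. As a special case we find which Dirac manifolds occur as transversals in Poisson manifolds.

The third part, Theorem \ref{thm:min}, concerns triples for which $A\cap B$ has constant rank. Such a triple is a slice of a Manin triple defined near the zero section of $(A\cap B)^*$. No smaller base will serve, and the germ of this Manin triple is unique up to isomorphism. Taking $B=A$ assigns a Lie bialgebroid, and so a double in Mackenzie's sense, to every quasi--Lie bialgebroid.

\stars

Several ideas in the proofs come from elsewhere. The construction of \S\ref{sect:sq} is an infinitesimal version of the double groupoid of commuting squares used by Lu and Weinstein \cite{LW}; for complementary sides it reduces to the correspondence in \cite{Jotz}. Pym and Safronov \cite{PS} identified (twisted) Courant algebroids with 2--shifted symplectic Lie algebroids and Dirac structures with Lagrangians in them. Proposition \ref{prop:red} is a strict variant of one direction of their classification, and Theorem \ref{thm:manin} was suggested by the intersection theory of such Lagrangians \cite{PTVV}.

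The description of a Lagrangian subbundle by an orthogonal operator is due to Courant \cite{Cou}, and Alekseev and Meinrenken \cite{AM2} used it to define topological invariants. The role of Bott periodicity in \S\ref{sect:K} parallels its role in the existence theorem of Giroux and Latour for generating families of Lagrangian immersions; see \cite{Lat}. The rescaling argument of \S\ref{sect:slices} is the method of Bursztyn, Lima and Meinrenken \cite{BLM}. With Bischoff \cite{BBLM} they obtained normal forms for given Courant algebroids and Lie bialgebroids near suitable transversals, and we use the first of these.

Two cases of Theorem \ref{thm:min} have close precedents. For $E=TM\oplus T^*M$ and $A=TM$ it corresponds to the extension of Gotay's embedding theorem to Dirac manifolds by Cattaneo and Zambon \cite{CZ}, with uniqueness due to Geudens \cite{Geu}. When $M$ is a point and $A=B$, it corresponds to the construction of dynamical $r$--matrices from quasi--Lie bialgebras \cite{EV}, \cite{AM1}, \cite{PP}.

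All our results are infinitesimal. We make no assertion about integrating these doubles to double Lie groupoids.

\section{DOUBLE LIE ALGEBROIDS AND COURANT ALGEBROIDS}
\label{sect:back}

We first recall the graded descriptions of the two structures. Manifolds are real, Hausdorff and second countable, and $M$ is connected. A \emph{graded manifold} $\cZ$ will have base $M$ and local coordinates $x,e,z$ of degrees $0,1,2$, those of degree $1$ being odd. Maps of graded manifolds preserve degree and cover $\id_M$. The coordinates $e$, and the coordinates $z$ modulo products of the $e$, are fibre coordinates on vector bundles $Z_1$ and $Z_2$. A map $\phi$ induces bundle maps $\phi_1$ and $\phi_2$, its \emph{linear parts}.

A \emph{$Q$--manifold} is a graded manifold with a vector field $Q$ of degree $1$ such that $Q^2=0$, and a \emph{$Q$--map} is a map which relates these fields. The linear terms of $Qe$ and $Qx$ define a complex
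$$
Z_2\stackrel{\da}{\longrightarrow}Z_1\stackrel{\rho}{\longrightarrow}TM.
$$
The $Q$--manifolds with $Z_2=0$ are those of the form $(A[1],Q_A)$, where $A$ is a Lie algebroid and $Q_A$ its coboundary. For any $Q$--manifold, $dx\mapsto Qx$ defines a $Q$--map $\cZ\to T[1]M$.

A double vector bundle $(D;A,B;M)$ with core $C$ is equivalent to a bigraded manifold $\cD$ with coordinates of bidegrees $(0,0)$, $(1,0)$, $(0,1)$ and $(1,1)$, corresponding to $M$, $A$, $B$ and $C$. We also regard $\cD$ as graded by total degree, so that $D_1=A\oplus B$ and $D_2=C$.

\begin{thm}[\cite{Vor}]\label{thm:vor}
Double Lie algebroid structures on $D$, in the sense of {\rm\cite{Mac}}, correspond bijectively to vector fields $Q=Q_1+Q_2$ on $\cD$ such that $Q_1$ has bidegree $(1,0)$, $Q_2$ has bidegree $(0,1)$, and $Q^2=0$.
\end{thm}

The side Lie algebroids are the $Q$--submanifolds $A[1]$ and $B[1]$ of $\cD$, and we denote their anchors by $a$ and $b$. The components $\da_1\co C\to A$ and $\da_2\co C\to B$ of $\da$ are, up to sign, the core maps of \cite{Mac}.

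Let $\omega$ be a closed 2--form of degree $2$ on a graded manifold $\cZ$. The coefficients of $de\,de$ in $\omega$ define a symmetric bilinear form $g$ on $Z_1$, and the coefficients of $dz\,dx$ define a map $\mu\co Z_2\to T^*M$. Both are natural under pullback. If $\ld_Q\omega=0$, the vanishing of the coefficients of $dz\,de$ gives
\begin{equation}\label{eq:chain}
g(\da z,e)=\langle\mu z,\rho e\rangle,\qquad z\in Z_2,\ e\in Z_1,
\end{equation}
up to a sign which depends only on conventions, and which we absorb in the definition of $\mu$.

We use the non--skew bracket on a Courant algebroid $E$, with $[e,e']+[e',e]=\rho^*d\langle e,e'\rangle$. Then $\rho\rho^*=0$ and
\begin{gather}
[fe,e']=f[e,e']-(\rho(e')f)\,e+\langle e,e'\rangle\rho^*df,\label{eq:leib}\\
[e,\rho^*\xi]=\rho^*\ld_{\rho e}\xi,\qquad [\rho^*\xi,e]=-\rho^*\iota_{\rho e}d\xi .\label{eq:forms}
\end{gather}
A \emph{Dirac structure} is a subbundle $A$ which is Lagrangian, $A=A^\perp$, and whose sections are closed under the bracket.

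A vector bundle $E$ with a nondegenerate metric determines a graded manifold $\cE$ with a symplectic form $\omega_E$ of degree $2$, for which $E_1=E$ and $g$ is the metric \cite{Roy}. We identify $E_2$ with $T^*M$ by $\mu$. There are local coordinates $x,e,p$ in which $\omega_E=dp_k\,dx^k+\frac12g_{lm}\,de^l\,de^m$ with the $g_{lm}$ constant.

\begin{lem}\label{lem:maps}
Let $\omega$ be a closed 2--form of degree $2$ on a graded manifold $\cZ$, and let $f\co Z_1\to E$ pull the metric back to $g$. There is a unique map $\phi\co\cZ\to\cE$ with $\phi_1=f$ and $\phi^*\omega_E=\omega$. It has $\phi_2=\mu$.
\end{lem}

\pf
It suffices to work locally. The functions $\phi^*x$ and $\phi^*e$ are prescribed. The form $\omega'=\omega-\frac12g_{lm}\,d\phi^*e^l\,d\phi^*e^m$ is closed and of degree $2$, and each of its terms contains a factor $dx$. Its contraction with the Euler field is therefore $2h_k\,dx^k$ for certain functions $h_k$ of degree $2$, and Cartan's formula gives $\omega'=dh_k\,dx^k$. The same contraction shows that no other functions of degree $2$ satisfy this equation. So we may, and must, take $\phi^*p_k=h_k$. The last statement is the naturality of $\mu$.
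\pfend

In particular a Lagrangian subbundle $A\subseteq E$ lifts uniquely to a Lagrangian submanifold $A[1]\subseteq\cE$.

\begin{thm}[\cite{Roy}, \cite{Sev}]\label{thm:roy}
Courant algebroid structures on $E$ correspond bijectively to $Q$--manifold structures on $\cE$ with $\ld_Q\omega_E=0$. A Lagrangian subbundle $A$ is a Dirac structure if and only if $Q$ is tangent to $A[1]$, and $Q$ then restricts to $Q_A$.
\end{thm}

By (\ref{eq:chain}), the map $\da$ for a Courant algebroid is $\rho^*$.

\section{THE DOUBLE LIE ALGEBROID OF SQUARES}
\label{sect:sq}

The construction of the double does not involve the symplectic form, and we give it in its natural generality.

\begin{thm}\label{thm:sq}
Let $A$ and $B$ be Lie algebroids on $M$, let $\cZ$ be a $Q$--manifold, and let $i\co A[1]\to\cZ$ and $j\co B[1]\to\cZ$ be $Q$--maps such that
\begin{equation}\label{eq:onto}
i_1(A)+j_1(B)+\da(Z_2)=Z_1 .
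\end{equation}
There is a double Lie algebroid $(D;A,B;M)$ with core
$$
C=\{(X,Y,z)\in A\oplus B\oplus Z_2\ |\ i_1X+j_1Y=\da z\},
$$
and a $Q$--map $\phi\co\cD\to\cZ$ which restricts to $i$ and $j$, such that $\da_1$, $\da_2$ and $\phi_2$ are the three projections of $C$.

If $(D';A,B;M)$ is any double Lie algebroid with a $Q$--map $\psi\co\cD'\to\cZ$ which restricts to $i$ and $j$, there is a unique morphism of double Lie algebroids $\Psi\co D'\to D$ which is the identity on the sides and has $\phi\circ\Psi=\psi$. Its core map is $(\da_1,\da_2,\psi_2)$.
\end{thm}

\pf
We construct $D$ over a coordinate domain and prove the second statement over every open subset of that domain. The local constructions then glue, by uniqueness.

Take coordinates $x,e,z$ on $\cZ$, and fibre coordinates $\alpha$ on $A[1]$ and $\beta$ on $B[1]$. We suppress indices. Let $\cW$ be the bigraded manifold with coordinates $x,\alpha,\beta$ and further coordinates $u,v,w$ of bidegree $(1,1)$, one for each $\alpha$, each $\beta$ and each $z$ respectively. Define $\phi\co\cW\to\cZ$ by
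$$
\phi^*x=x,\qquad \phi^*e=i^*e+j^*e,\qquad \phi^*z=i^*z+w+j^*z.
$$
Define vector fields $Q_1$ and $Q_2$ on $\cW$ by
\begin{equation}\label{eq:Q}
\begin{aligned}
Q_1x&=Q_Ax, & Q_2x&=Q_Bx,\\
Q_1\alpha&=Q_A\alpha, & Q_2\alpha&=u,\\
Q_1\beta&=v, & Q_2\beta&=Q_B\beta,\\
Q_1u&=-Q_2(Q_A\alpha), & Q_2u&=0,\\
Q_1v&=0, & Q_2v&=-Q_1(Q_B\beta),\\
Q_1w&=(\phi^*Q_\cZ z)_{2,1}-Q_2(i^*z),\qquad & Q_2w&=(\phi^*Q_\cZ z)_{1,2}-Q_1(j^*z).
\end{aligned}
\end{equation}
Double subscripts denote bihomogeneous components. There is no circularity, since on the right $Q_1$ and $Q_2$ are applied only to functions of $x,\alpha,\beta$. Put $Q=Q_1+Q_2$ and
$$
\delta=Q\circ\phi^*-\phi^*\circ Q_\cZ .
$$
This is a derivation along $\phi$. Since $i$ and $j$ are $Q$--maps, each $\delta f$ vanishes on $A[1]$ and on $B[1]$; that is, it has no components of bidegree $(n,0)$ or $(0,n)$. Hence $\delta x=0$, the functions $r=\delta e$ have bidegree $(1,1)$, and, by the last line of (\ref{eq:Q}), $\delta z=0$. So $\delta$ takes values in the ideal $I$ generated by the functions $r$.

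Apart from terms bilinear in $\alpha$ and $\beta$, we have $r=i_1u+j_1v-\da w$. By (\ref{eq:onto}), the functions $r$ may be included among the coordinates of bidegree $(1,1)$. Thus $I$ defines a bigraded submanifold $\cD$, with sides $A$ and $B$ and with the stated core.

We must show that $QI\subseteq I$ and that the derivation $Q^2$ takes values in $I$. Since $Q_\cZ^2=0$,
\begin{equation}\label{eq:Q2}
Q^2\phi^*f=Q\,\delta f+\delta\,Q_\cZ f .
\end{equation}
Taking $f=x$ gives $Q^2x\in I$. From (\ref{eq:Q}),
$$
Q^2\alpha=Q_A^2\alpha+\bigl(Q_1u+Q_2(Q_A\alpha)\bigr)+Q_2u=0,
$$
and likewise $Q^2\beta=0$. So $Q^2$ maps every function of $x,\alpha,\beta$ into $I$. In particular $Q^2\phi^*e\in I$, and (\ref{eq:Q2}) with $f=e$ gives $Qr\in I$. Thus $QI\subseteq I$. Next, $u=Q\alpha-Q_A\alpha$, so $Q^2u=-Q^2(Q_A\alpha)\in I$, and likewise $Q^2v\in I$. Lastly (\ref{eq:Q2}) with $f=z$ gives $Q^2(i^*z+w+j^*z)\in I$, and so $Q^2w\in I$.

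By Theorem \ref{thm:vor}, $D$ is a double Lie algebroid. The restriction of $\phi$ to $\cD$ is a $Q$--map because $\delta$ takes values in $I$. The maps $\da_1$, $\da_2$, $\phi_2$ are given by the coordinates $u$, $v$, $w$.

Now consider $D'$ and $\psi$. Since $\psi$ restricts to $i$ and $j$, we have $\psi^*e=i^*e+j^*e$ and $\psi^*z=i^*z+(\psi^*z)_{1,1}+j^*z$. A morphism $\Psi$ of the required kind must preserve $x,\alpha,\beta$ and satisfy
$$
\Psi^*u=Q_2\alpha,\qquad\Psi^*v=Q_1\beta,\qquad\Psi^*w=(\psi^*z)_{1,1}.
$$
These equations do define a map $\cD'\to\cW$ with $\phi\circ\Psi=\psi$. With these substitutions all the equations (\ref{eq:Q}) hold on $\cD'$: the fourth and fifth lines because $Q^2=0$ there, and the last because $\psi$ is a $Q$--map. So $\Psi$ relates the vector fields. Hence $\Psi^*r=Q\psi^*e-\psi^*Q_\cZ e=0$, and $\Psi$ maps into $\cD$. Its core map can be read from the displayed equations.
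\pfend

If $\cZ$ comes from a Lie algebroid which is the direct sum of subalgebroids $A$ and $B$, then $C=0$, and $D$ is the vacant double Lie algebroid of the matched pair \cite[\S5]{Mac}.

\section{THE DOUBLE OF AN ADMISSIBLE TRIPLE}
\label{sect:manin}

Let $(D;A,B;M)$ be a double Lie algebroid, and let $\omega$ be a closed 2--form on $\cD$ of bidegree $(1,1)$ with $\ld_Q\omega=0$. Both $A$ and $B$ are isotropic for $g$, so $g$ is determined by a pairing $P$ of $A$ with $B$. By (\ref{eq:chain}) there are complexes
\begin{equation}\label{eq:seq}
\begin{gathered}
0\longrightarrow C\xrightarrow{\ (\da_2,\,\mu)\ }B\oplus T^*M\longrightarrow A^*\longrightarrow0,\\
0\longrightarrow C\xrightarrow{\ (\da_1,\,\mu)\ }A\oplus T^*M\longrightarrow B^*\longrightarrow0,
\end{gathered}
\end{equation}
in which the second maps are $(Y,\xi)\mapsto P(\cdot,Y)-a^*\xi$ and $(X,\xi)\mapsto P(X,\cdot)-b^*\xi$.

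\begin{df}
The form $\omega$ is a \emph{Manin form} if both sequences {\rm(\ref{eq:seq})} are exact.
\end{df}

The form is symplectic when $\mu$ and $P$ identify the complexes $C\to B$ and $C\to A$ with $T^*M\to A^*$ and $T^*M\to B^*$. For a Manin form they need only induce isomorphisms in cohomology at each point, and their ranks may vary.

On taking orthogonal complements, the admissibility condition (\ref{eq:adm}) becomes
\begin{equation}\label{eq:adm2}
A+B+\rho^*(T^*M)=E .
\end{equation}

\begin{thm}\label{thm:manin}
Admissible Dirac triples on $M$ are equivalent to double Lie algebroids on $M$ with a Manin form, the morphisms on each side being the isomorphisms over $\id_M$. The double $D$ of $(E;A,B)$ has the Lie algebroids $A$ and $B$ as sides, and has core
\begin{equation}\label{eq:core}
C=\{(X,Y,\xi)\in A\oplus B\oplus T^*M\ |\ X+Y=\rho^*\xi\}.
\end{equation}
The form is symplectic if and only if $(E;A,B)$ is a Manin triple, and $D$ is then the cotangent double of the corresponding Lie bialgebroid.
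\end{thm}

\pf
First take an admissible triple. By (\ref{eq:adm2}), Theorem \ref{thm:sq} applies to the inclusions of $A[1]$ and $B[1]$ in $\cE$. It gives a double Lie algebroid $D$ with core (\ref{eq:core}) and a $Q$--map $\phi\co\cD\to\cE$. Put $\omega=\phi^*\omega_E$. This form is closed, invariant and of total degree $2$. Its components of bidegrees $(2,0)$ and $(0,2)$ are determined by its restrictions to $A[1]$ and $B[1]$, and these are zero. So it has bidegree $(1,1)$.

Here $P$ is the restriction of the metric and $\mu(X,Y,\xi)=\xi$. The second map in the first sequence of (\ref{eq:seq}) sends $(Y,\xi)$ to the class of $Y-\rho^*\xi$ in $E/A=A^*$. It is surjective by (\ref{eq:adm2}), and $(Y,\xi)$ lies in its kernel precisely when $X+Y=\rho^*\xi$ for some $X\in A$, which is then unique. So this sequence is exact, and so, by symmetry, is the other.

For the converse we need to construct a Courant algebroid from a degenerate form.

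\begin{prop}\label{prop:red}
Let $\cZ$ be a $Q$--manifold with an invariant closed 2--form $\omega$ of degree $2$. Suppose that the symmetric form
$$
G\bigl((e,\xi),(e',\xi')\bigr)=g(e,e')+\langle\xi,\rho e'\rangle+\langle\xi',\rho e\rangle
$$
on $F=Z_1\oplus T^*M$ has constant rank, and let $E=F/F^\perp$. Then $E$ is a Courant algebroid, and there is a $Q$--map $\phi\co\cZ\to\cE$ with $\phi^*\omega_E=\omega$, such that the projection $F\to E$ is $(e,\xi)\mapsto\phi_1e+\rho^*\xi$.

Let $\overline E$ be any Courant algebroid, and let $\psi\co\cZ\to\overline\cE$ be a $Q$--map which pulls the symplectic form back to $\omega$ and has $\psi_1(Z_1)+\rho^*(T^*M)=\overline E$. Then there is a unique isomorphism of Courant algebroids $\chi\co E\to\overline E$ with $\chi\circ\phi=\psi$.
\end{prop}

\pf
Let $\cT$ be the $Q$--manifold of the standard Courant algebroid $TM\oplus T^*M$. The $Q$--map $\cT\to T[1]M$ is a submersion, and the Dirac structure $TM$ gives a section of it. Form the $Q$--manifold
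$$
\cZ^+=\cZ\times_{T[1]M}\cT,
$$
and let $\omega^+$ be the sum of the pullbacks of the two forms. The section gives a $Q$--map $\cZ\to\cZ^+$ which pulls $\omega^+$ back to $\omega$. We have $Z_1^+=F$, the symmetric form defined by $\omega^+$ is $G$, and the map $\mu^+\co Z_2\oplus T^*M\to T^*M$ is surjective.

Lemma \ref{lem:maps} gives a map $\pi\co\cZ^+\to\cE$ with $\pi^*\omega_E=\omega^+$, for which $\pi_1$ is the projection. Both linear parts of $\pi$ are surjective. So in suitable local coordinates $\pi$ simply omits some coordinates $y$ of positive degree, and the kernel of $\omega^+$ is spanned by the fields $\da/\da y$. Since $\omega^+$ is invariant, $[Q,\da/\da y]$ lies in this kernel. It follows that $Q\pi^*f$ is independent of $y$ for each function $f$ on $\cE$. Thus $Q$ projects to $\cE$. As $\pi^*$ is injective, the projected field has square zero and preserves $\omega_E$, and $E$ is a Courant algebroid by Theorem \ref{thm:roy}. Let $\phi$ be the restriction of $\pi$ to $\cZ$. The anchor of the class of $(e,\xi)$ is $\rho e$, so the formula for $G$ shows that $\rho^*\xi$ is the class of $(0,\xi)$.

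Now apply this construction to $\overline\cE$. The map $\overline E\oplus T^*M\to\overline E$, $(e,\xi)\mapsto e+\rho^*\xi$, is surjective and preserves the symmetric forms, so the quotient is $\overline E$ itself. The resulting map $\overline\pi\co\overline\cE{}^+\to\overline\cE$ restricts to the identity of $\overline\cE$, by Lemma \ref{lem:maps}. The projected vector field is therefore the original one.

The map $\psi$ induces $\psi^+\co\cZ^+\to\overline\cE{}^+$, and $\overline\pi\circ\psi^+$ is a $Q$--map which preserves the forms. Its first linear part $(e,\xi)\mapsto\psi_1e+\rho^*\xi$ is surjective, so has kernel $F^\perp$ and induces an isometry $\chi\co E\to\overline E$. By Lemma \ref{lem:maps}, $\chi$ lifts to the graded manifolds and $\overline\pi\circ\psi^+=\chi\circ\pi$. Since $\pi^*$ is injective, $\chi$ is a $Q$--map, and restriction to $\cZ$ gives $\psi=\chi\circ\phi$. It is unique because an isomorphism must commute with $\rho^*$.
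\pfend

Returning to the theorem, let $D$ be a double Lie algebroid with a Manin form, and take $\cZ=\cD$. Then $F=A\oplus B\oplus T^*M$. Define $\iota\co C\to F$ by $\iota c=(\da_1c,\da_2c,-\mu c)$. By (\ref{eq:chain}) and $\rho\,\da=0$ we have $\iota(C)\subseteq F^\perp$. Exactness of the first sequence in (\ref{eq:seq}) shows that $\iota$ is injective and that
$$
A^\perp=A\oplus\iota(C),\qquad A\cap F^\perp=0 .
$$
Since $F^\perp\subseteq A^\perp$, it follows that $F^\perp=\iota(C)$. So Proposition \ref{prop:red} applies, and $A$ embeds in $E=F/\iota(C)$ as a Lagrangian subbundle. The restriction of $\phi$ to $A[1]$ is a $Q$--map which pulls $\omega_E$ back to zero. By Lemma \ref{lem:maps} and Theorem \ref{thm:roy}, $A$ is a Dirac structure, with its given Lie algebroid structure. The second sequence gives the same for $B$, and (\ref{eq:adm2}) holds by construction.

Theorem \ref{thm:sq} now provides a morphism from $D$ to the double of $(E;A,B)$. It preserves the forms and is the identity on the sides. Its core map $(\da_1,\da_2,\mu)$ is an isomorphism onto (\ref{eq:core}), because $\iota(C)$ is the kernel of $F\to E$. So it is an isomorphism. In the other direction, if $D$ was constructed from a triple, the second part of Proposition \ref{prop:red} identifies the triple constructed from $D$ with the original one. The uniqueness statements in \ref{thm:sq} and \ref{prop:red} show that both constructions are functorial and that these two isomorphisms are natural.

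Finally, $P$ is nondegenerate if and only if $A\cap B=0$, and $\mu$ is then an isomorphism by (\ref{eq:seq}). In this case $B=A^*$, and $\cE$ is the $Q$--manifold of the cotangent double $T^*A$, with its canonical symplectic form \cite{Roy}, \cite{Vor}. The morphism $T^*A\to D$ which Theorem \ref{thm:sq} associates with the identity of $\cE$ is bijective on sides and core. This completes the proof of Theorem \ref{thm:manin}.
\pfend

To recover the criterion of \cite[Theorem 4.1]{Mac}, suppose given unrelated Lie algebroid structures on $A$ and $A^*$. The two vector fields which they induce on the bigraded manifold of $T^*A$ are Hamiltonian. So if they define a double Lie algebroid, the canonical form is a symplectic Manin form, and $A$ and $A^*$ are complementary Dirac structures in a Courant algebroid.

The Poisson structure on the base of a Lie bialgebroid has the following replacement; compare \cite{LM}.

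\begin{prop}
For an admissible triple, $(X,Y,\xi)\mapsto(\rho X,\xi)$ embeds the core as a Dirac structure in $TM\oplus T^*M$. This is the graph of a Poisson structure if and only if $A\cap B=0$.
\end{prop}

\pf
The map is injective by (\ref{eq:adm}), and $C$ has rank $\dim M$ by (\ref{eq:seq}). The image is isotropic since $\langle\xi,\rho X\rangle=\langle X,Y\rangle=\frac12\langle\rho^*\xi,\rho^*\xi\rangle=0$. For two sections of $C$, equations (\ref{eq:forms}) give
$$
[X,X']-[Y,Y']=\rho^*(\ld_{\rho X}\xi'-\iota_{\rho X'}d\xi),
$$
so the image is closed under the bracket. The kernel of its projection to $T^*M$ is isomorphic to $A\cap B$.
\pfend

\begin{ex}\rm
Let $A$ be any Dirac structure in $TM\oplus T^*M$ and let $B=TM$. The triple is admissible and $\da_1$ is an isomorphism. So the anchor $D\to TA$ is bijective on sides and core, and identifies $D$ with the tangent double of $A$. Thus tangent doubles of Dirac structures and cotangent doubles of Lie bialgebroids are instances of one construction.
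\end{ex}

\begin{ex}\rm
Let a quadratic Lie algebra $\mathfrak d$ act on $M$ with coisotropic stabilizers, so that $M\times\mathfrak d$ is a Courant algebroid \cite{LM}. Two Lagrangian subalgebras define a Dirac triple, which is admissible precisely when their intersection acts locally freely.
\end{ex}

\section{SLICES AND ISOTOPIES}
\label{sect:slices}

Before treating triples which are not admissible, we need some facts about change of base. The restrictions and pullbacks used here are those of \cite{LM}.

Let $\hE$ be a Courant algebroid on $N$, and let $M\subseteq N$ be a closed embedded submanifold transverse to the anchor, with normal bundle $W$. Then $\rho^*$ embeds $W^*$ in $\hE|_M$ as an isotropic subbundle, $(W^*)^\perp=\rho^{-1}(TM)$, and
$$
E=(W^*)^\perp/W^*
$$
is a Courant algebroid on $M$. A Dirac structure $\hA$ has anchor transverse to $M$ if and only if $\hA\cap W^*=0$, and $\hA\cap(W^*)^\perp$ then projects isomorphically to a Dirac structure $A\subseteq E$. We call $E$ and $A$ the \emph{slices} of $\hE$ and $\hA$, and the word will always include these transversality conditions. A slice of a slice is a slice.

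\begin{df}
A Dirac triple $(E;A,B)$ is a \emph{slice} of $(\hE;\hA,\hB)$ if $E$, $A$ and $B$ are the slices of $\hE$, $\hA$ and $\hB$. Its \emph{codimension} is the rank of $W$.
\end{df}

Conversely, for a vector bundle $s\co W\to M$, there is a pullback triple $(s^!E;s^!A,s^!B)$ on the total space of $W$, whose slice along the zero section is $(E;A,B)$. In a local trivialization of $W$ with fibre $V$ it is the product
\begin{equation}\label{eq:prod}
s^!E=E\times(TV\oplus T^*V),\qquad s^!A=A\times TV,\qquad s^!B=B\times TV,
\end{equation}
and the bundles $TV$ fit together to give the vertical bundle of $s$. The splitting theorem of \cite{BBLM} states that any Courant algebroid with slice $E$ and normal bundle $W$ is isomorphic near $M$ to $s^!E$, by an isomorphism which induces the identity on $E$.

Consider any triple with slice $(E;A,B)$. A complement to $\hA\cap(W^*)^\perp$ in $\hA|_M$ is isotropic and dual to $W^*$, and we identify it with $W$. The orthogonal complement of $W\oplus W^*$ is then identified with $E$, and
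\begin{equation}\label{eq:split}
\hE|_M=E\oplus W\oplus W^*,\qquad\hA|_M=A\oplus W.
\end{equation}
For a pullback triple we take $W$ to be the vertical bundle, so that also $s^!B|_M=B\oplus W$.

For $\lambda\co W\to E$ and a skew--symmetric $\gamma\co W\to W^*$, define
$$
n_{\lambda,\gamma}(e,w,\theta)=(\lambda w,\ 0,\ \gamma w-\lambda^*e).
$$
These are precisely the skew endomorphisms which annihilate $W^*$ and map $(W^*)^\perp$ into $W^*$. They form a nilpotent Lie algebra, and their exponentials
\begin{equation}\label{eq:exp}
\exp n_{\lambda,\gamma}\,(e,w,\theta)=(e+\lambda w,\ w,\ \theta+\gamma w-\lambda^*e-\tfrac12\lambda^*\lambda w)
\end{equation}
form a group $\cN$ of isometries of $\hE|_M$.

\begin{lem}\label{lem:lin}
There are $\lambda$ and $\gamma$ such that $\hB|_M=\exp n_{\lambda,\gamma}\,(B\oplus W)$.
\end{lem}

\pf
Choose a splitting $w\mapsto(\lambda w,w,\eta w)$ of the surjection $\hB|_M\to W$. Its image is isotropic, so $\gamma=\eta+\frac12\lambda^*\lambda$ is skew. The kernel of the surjection has one element $(Y,0,\theta)$ for each $Y\in B$, and orthogonality to the splitting gives $\theta=-\lambda^*Y$.
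\pfend

Next let $\tau_t$, $0\leqslant t\leqslant1$, be a smooth family of sections of $\hE$ which vanish on $M$. The operators $[\tau_t,\cdot\,]$ are infinitesimal automorphisms over vector fields which vanish on $M$. They therefore have a \emph{flow} $g_t$, defined near $M$ for all $0\leqslant t\leqslant1$, which consists of Courant algebroid isomorphisms and satisfies $\frac{d}{dt}g_t^*e=g_t^*[\tau_t,e]$. The base maps fix $M$ pointwise.

If $\tau$ vanishes on $M$ and has normal derivative $\tau'\co W\to\hE|_M$, then (\ref{eq:leib}) shows that $[\tau,\cdot\,]$ acts on $\hE|_M$ by
\begin{equation}\label{eq:ad}
\zeta=(e,w,\theta)\longmapsto-\tau'(w)+\langle\tau'(\cdot),\zeta\rangle,
\end{equation}
the last term being an element of $W^*$. This operator maps $(W^*)^\perp$ into $W^*$. So flows induce the identity on $E$, and do not change the slices of Dirac structures.

\begin{lem}\label{lem:real}
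Every smooth path in $\cN$ which starts at the identity is the restriction to $M$ of a flow.
\end{lem}

\pf
The path solves an equation $\dot g_t=n_{\lambda_t,\gamma_t}\circ g_t$. Choose $\tau_t$, vanishing on $M$, with $\tau_t'(w)=(\lambda_tw,0,\frac12\gamma_tw)$. The operator (\ref{eq:ad}) is then $-n_{\lambda_t,\gamma_t}$. Since $g_t^*$ acts on $\hE|_M$ as $g_t^{-1}$, the flow solves the same equation.
\pfend

An \emph{isotopy} of Dirac structures near $M$ is a family $L_t=g_t(L_0)$, where $g_t$ is a flow. A smooth family of Dirac structures $L_t$ is the isotopy generated by $\tau_t$ if and only if $g_t^*L_t$ is constant; that is, if and only if
\begin{equation}\label{eq:iso}
\dot\ell_t+[\tau_t,\ell_t]\in\Ga L_t
\end{equation}
for the members $\ell_t$ of smooth local frames of $L_t$. This condition depends on $\tau_t$ only modulo $\Ga L_t$.

\begin{lem}\label{lem:zoom}
Every Dirac structure in $s^!E$, defined near $M$ and with slice $B$, is isotopic to $s^!B$. If two such Dirac structures agree along $M$, they are joined by an isotopy which is constant along $M$.
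\end{lem}

\pf
Let $L$ be the Dirac structure. Let $\epsilon$ be the Euler field of $W$, regarded as a section of $s^!E$, and for $t>0$ let $\Phi_t$ be the automorphism generated by $[\epsilon,\cdot\,]$ in time $\log t$. In terms of (\ref{eq:prod}) it acts on a section $\sigma=(\sigma_E,\sigma_V,\sigma_{V^*})$ by
$$
(\Phi_t^*\sigma)(x,w)=\bigl(\sigma_E(x,tw),\ t^{-1}\sigma_V(x,tw),\ t\,\sigma_{V^*}(x,tw)\bigr).
$$
Put $L_t=\Phi_t^*L$. Near $M$ the projection of $L$ to $TV$ is surjective. So $L$ has a local frame consisting of sections $\ell$ whose $V$--components form a fixed basis of $V$, and sections $\ell'$ with zero $V$--component; along $M$ the $E$--components of the $\ell'$ form a frame of $B$. The sections $t\,\Phi_t^*\ell$ and $\Phi_t^*\ell'$ extend smoothly to $t=0$, where they form a frame of $s^!B$. Thus $L_t$ is a smooth family on $[0,1]$, with $L_0=s^!B$ and $L_1=L$.

Choose $\sigma\in\Ga L$, vanishing on $M$, whose normal derivative splits the surjection $L|_M\to W$. Then $\sigma_V=w+O(|w|^2)$, so that
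$$
\tau_t=t^{-1}(\Phi_t^*\sigma-\epsilon)
=\bigl(t^{-1}\sigma_E(x,tw),\ t^{-2}(\sigma_V(x,tw)-tw),\ \sigma_{V^*}(x,tw)\bigr)
$$
extends smoothly to $t=0$ and vanishes on $M$. For $t>0$ and any $\ell\in\Ga L$, the section $\ell_t=\Phi_t^*\ell$ has $\dot\ell_t=t^{-1}[\epsilon,\ell_t]$, and hence $\dot\ell_t+[\tau_t,\ell_t]=t^{-1}\Phi_t^*[\sigma,\ell]\in\Ga L_t$. So (\ref{eq:iso}) holds for $t>0$, and by continuity for $t=0$. This proves the first statement.

If $L|_M=B\oplus W$, this isotopy is constant along $M$. The second statement reduces to that case, since by the first there is an automorphism which carries one of the two Dirac structures to $s^!B$.
\pfend

\section{ARBITRARY TRIPLES AND LIE BIALGEBROIDS}
\label{sect:K}

Let $A$ and $B$ be Lagrangian subbundles of $E$. Choose an orthogonal splitting $E=E_+\oplus E_-$ into a positive definite and a negative definite subbundle. Each Lagrangian subbundle is the graph of an anti--isometry $E_+\to E_-$, and we use $B$ to identify $E_-$ with $E_+$. Lagrangian subbundles then correspond to orthogonal automorphisms $h$ of $E_+$, with $B$ corresponding to $1$. Two of them are complementary if and only if $h-h'$ is invertible.

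Write $\mathbf O$ and $\mathbf U$ for the stable orthogonal and unitary groups, so that $KO^{-1}(M)=[M,\mathbf O]$ and $K^{-1}(M)=[M,\mathbf U]$. An automorphism of a vector bundle defines a class in the appropriate group, on adding the identity of a complementary bundle.

\begin{df}
The class $\kappa(A,B)\in K^{-1}(M)$ is that of the complexification of the automorphism $h$ which corresponds to $A$.
\end{df}

Any two splittings of $E$ are homotopic, so the class is well defined. It is unchanged by homotopies of $A$ and $B$, and by replacing $(E;A,B)$ with $(E\oplus U\oplus U^*;A\oplus U,B\oplus U)$, which replaces $h$ with $h\oplus1_U$.

\begin{thm}\label{thm:slice}
Let $(E;A,B)$ be any Dirac triple.

{\bf(i)} It is a slice of an admissible triple.

{\bf(ii)} It is a slice of a Manin triple if and only if $\kappa(A,B)=0$.

In both constructions the larger triple may be taken of the form $(s^!E;s^!A,\hB)$, on a neighbourhood of the zero section of a vector bundle $s\co W\to M$.
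\end{thm}

\pf
By Lemma \ref{lem:real}, for any $W$ and any $g\in\cN$ there is a Dirac structure $\hB\subseteq s^!E$ near $M$ with slice $B$ and with $\hB|_M=g(B\oplus W)$: it is the image of $s^!B$ under a flow. Both (\ref{eq:adm2}) and complementarity are open conditions, so they need only be checked along $M$.

For (i), let $W$ be a Lagrangian complement of $B$ in $E$, let $\lambda$ be its inclusion, and take $g=\exp n_{\lambda,0}$. The elements of $\hB|_M$ are $(Y+w,w,-\lambda^*Y)$, with $Y\in B$ and $w\in W$. If such an element lies in $A\oplus W$, then $Y\in B\cap W^\perp=0$. If its anchor is also zero, then $w=0$. So the triple is admissible.

Next suppose that $(E;A,B)$ is a slice of a Manin triple $(\hE;\hA,\hB)$. By Lemma \ref{lem:lin}, $\hB|_M$ is homotopic to $B\oplus W$, so (\ref{eq:split}) gives $\kappa(A,B)=\kappa(\hA|_M,\hB|_M)$. The automorphism $h$ of a complementary pair does not have the eigenvalue $1$. It is therefore joined to $-1$ by the automorphisms $(1-t)h-t$, and after complexification $-1$ is homotopic to $1$. Hence $\kappa(A,B)=0$.

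The converse takes two lemmas. By a \emph{chain} from $B$ to $A$ we mean a finite sequence of Lagrangian subbundles $B=L_0,L_1,\dots,L_m,L_{m+1}=A$, each complementary to the next. The intermediate terms need not be Dirac structures.

\begin{lem}\label{lem:chain}
If there is a chain from $B$ to $A$, then $(E;A,B)$ is a slice of a Manin triple $(s^!E;s^!A,\hB)$.
\end{lem}

\pf
We may suppose that $m\geqslant1$. Take $W=L_1\oplus\dots\oplus L_m$, and let $\lambda_k\co W\to E$ send $w=(w_1,\dots,w_m)$ to $w_k$. Put $g=\exp n_{\lambda_m,0}\circ\dots\circ\exp n_{\lambda_1,0}$. Since $\lambda_k^*\lambda_k=0$, equation (\ref{eq:exp}) gives
$$
g(Y,w,0)=(Y+w_1+\dots+w_m,\ w,\ \theta),
$$
where the component of $\theta$ in $L_k^*$ is the restriction of $-\langle Y+w_1+\dots+w_{k-1},\cdot\,\rangle$. Suppose that $Y\in B$ and that this element lies in $A\oplus W$. Then
$$
Y+w_1+\dots+w_{k-1}\in L_k,\qquad 1\leqslant k\leqslant m+1.
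$$
Taking $k=1$ gives $Y\in L_0\cap L_1=0$. Taking $k=2$ then gives $w_1\in L_1\cap L_2=0$, and so on, until $w_m\in L_m\cap L_{m+1}=0$. So $g(B\oplus W)$ is complementary to $A\oplus W$.
\pfend

\begin{lem}\label{lem:bott}
If $\kappa(A,B)=0$, then for some vector bundle $U$ there is a chain from $B\oplus U$ to $A\oplus U$ in $E\oplus U\oplus U^*$.
\end{lem}

\pf
After adding a first bundle we may suppose that $E_+=M\times\R^k$ with $k\geqslant3$, and regard $h$ as a map $M\to O(k)$. We use Bott's exact sequence \cite[Chapter III]{Kar}
$$
KO^0(M)\stackrel{\eta}{\longrightarrow}KO^{-1}(M)\longrightarrow K^{-1}(M),
$$
which comes from the fibration $\mathbf O\to\mathbf U\to\mathbf U/\mathbf O$ and the equivalence $\Omega(\mathbf U/\mathbf O)\simeq\mathbb Z\times B\mathbf O$. The second map is complexification, and $\eta$ sends a bundle $V$ to the class of $-1_V$. Since $2\eta=0$, every element of the image of $\eta$ comes from an actual bundle. As $M$ is finite--dimensional, it follows that, after increasing $k$, the map $h$ is homotopic in $O(k)$ to $(-1_V)\oplus1_{V^\perp}$ for some subbundle $V\subseteq M\times\R^k$.

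This homotopy $h_t$ may be chosen so that $t\mapsto h_t$ is continuous for the supremum norm. That is automatic for compact $M$. In general it follows from the theorem of Calder and Siegel \cite{CS} that homotopic maps from a finite--dimensional normal space to a finite complex with finite fundamental group are uniformly homotopic; here the target is a component of $O(k)$.

Now add a further copy of $V^\perp$. Rotation through angles from $0$ to $\pi$ joins $1$ to $-1$ on $V^\perp\oplus V^\perp$. So $h\oplus1_{V^\perp}$ is uniformly homotopic to $-1$. Subdividing the homotopy and approximating, we obtain smooth orthogonal automorphisms $f_0=-1,f_1,\dots,f_q=h\oplus1_{V^\perp}$ with $\|f_{l+1}-f_l\|<2$ everywhere, in the operator norm. Each $f_{l+1}+f_l=2f_l+(f_{l+1}-f_l)$ is invertible. Therefore
$$
1,\ f_0,\ -f_0,\ f_1,\ -f_1,\ \dots,\ -f_{q-1},\ f_q
$$
defines a chain.
\pfend

Suppose now that $\kappa(A,B)=0$, and take $U$ as in Lemma \ref{lem:bott}. Pull the triple back to the total space of $U$. Along the zero section its two Dirac structures are joined by a chain. Extend the intermediate terms to Lagrangian subbundles on a neighbourhood; on a smaller neighbourhood they still form a chain. By Lemma \ref{lem:chain} the pullback triple is there a slice of a Manin triple, and hence so is $(E;A,B)$. A vector bundle over a tubular neighbourhood of $M$ is pulled back from $M$, so the two pullbacks combine into one. This completes the proof of Theorem \ref{thm:slice}.
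\pfend

By Theorem \ref{thm:manin}, part (i) provides a double Lie algebroid for every pair of Dirac structures, and part (ii) decides when it can be taken to be a cotangent double. Over a contractible base this is always possible. The next example shows that in general it is not.

\begin{ex}\rm
Let $M=SU(2)$, let $E$ be $TM\oplus T^*M$ with the bracket twisted by the Cartan 3--form, let $A$ be the Cartan--Dirac structure, and let $B=T^*M$. In an invariant trivialization the corresponding map $h$ is the adjoint representation $SU(2)\to O(3)$, up to inversion \cite{AM2}. Its complexification represents $\pm4$ in $\pi_3(\mathbf U)=\mathbb Z$. So this triple is not a slice of any Manin triple.
\end{ex}

\begin{cor}\label{cor:poisson}
Let $L\subseteq TM\oplus T^*M$ be a Dirac structure. There is a Poisson manifold which contains $M$ as a submanifold transverse to the symplectic leaves, and which induces $L$ on it, if and only if $\kappa(TM,L)=0$.
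\end{cor}

\pf
Apply Theorem \ref{thm:slice} with $A=TM$ and $B=L$. On the larger base $N$ we have $s^!E=TN\oplus T^*N$ and $s^!A=TN$, and the Dirac structures complementary to $TN$ are the graphs of Poisson structures.
\pfend

In contrast with \cite{CZ}, no assumption is made here on the rank of $L\cap TM$, and the embedding is not required to be coisotropic.

\section{INTERSECTIONS OF CONSTANT RANK}
\label{sect:min}

The Manin triple of Theorem \ref{thm:slice} depends on many choices. When $A\cap B$ is a vector bundle there is a preferred one.

\begin{thm}\label{thm:min}
Let $(E;A,B)$ be a Dirac triple for which $A\cap B$ has constant rank $d$. Then it is a slice of codimension $d$ of a Manin triple, and no smaller codimension is possible. Any two Manin triples of which it is a slice of codimension $d$ are isomorphic near $M$, by an isomorphism which induces the identity on $E$.
\end{thm}

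\pf
Write $J=A\cap B$. We first determine when
$$
B_{\lambda,\gamma}=\exp n_{\lambda,\gamma}\,(B\oplus W)
$$
is complementary to $A\oplus W$. For $Y\in J$ it contains $(Y,0,-\lambda^*Y)$. So complementarity requires $\lambda^*\co J\to W^*$ to be injective, and by Lemma \ref{lem:lin} the codimension is at least $d$.

Suppose conversely that $\lambda^*\co J\to W^*$ is an isomorphism, and that $\exp n_{\lambda,\gamma}(Y,w,0)$, with $Y\in B$, lies in $A\oplus W$. Then $\lambda w\in A+B=J^\perp$, so $w=0$. It follows that $Y\in J$ and $\lambda^*Y=0$, so $Y=0$. Thus, when $W$ has rank $d$, complementarity holds if and only if $\lambda^*\co J\to W^*$ is an isomorphism.

For existence, take $W=J^*$, let $\lambda$ split the surjection $E\to J^*$ defined by the metric, and apply Lemma \ref{lem:real} to $\exp n_{\lambda,0}$.

For uniqueness, consider two Manin triples as in the statement. By the splitting theorem of \cite{BBLM}, and Lemma \ref{lem:zoom} applied to $\hA$, each is isomorphic near $M$ to a triple $(s^!E;s^!A,L)$. By Lemma \ref{lem:lin}, $L|_M=B_{\lambda,\gamma}$ for some $\lambda$ and $\gamma$, and we use the isomorphism $\lambda^*\co J\to W^*$ to identify $W$ with $J^*$. We may therefore suppose that the two triples have the same $s^!E$ and $s^!A$, and that their third members $L^0$ and $L^1$ restrict to $B_{\lambda_0,\gamma_0}$ and $B_{\lambda_1,\gamma_1}$, where $\lambda_0^*$ and $\lambda_1^*$ are both the identity on $J$.

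Let $(\lambda_t,\gamma_t)$ be the linear interpolation. Each $\lambda_t^*$ is the identity on $J$, so each $B_{\lambda_t,\gamma_t}$ is complementary to $A\oplus W$. Apply Lemma \ref{lem:real} to the path $\exp n_{\lambda_t,\gamma_t}\circ\exp(-n_{\lambda_0,\gamma_0})$. This gives an isotopy from $L^0$ to a Dirac structure which agrees with $L^1$ along $M$. Lemma \ref{lem:zoom} gives a second isotopy, constant along $M$, from this structure to $L^1$. Both isotopies consist of complements of $s^!A$ on some neighbourhood of $M$.

Let $L_t$ be either isotopy and let $\tau_t$ generate it. Let $\sigma_t$ be the component of $\tau_t$ in $s^!A$, for the decomposition $s^!E=s^!A\oplus L_t$. Then $\sigma_t$ vanishes on $M$ and, by (\ref{eq:iso}), generates the same isotopy. Its flow preserves $s^!A$, since $s^!A$ is closed under the bracket. The composite of the two flows so obtained is the required isomorphism.
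\pfend

A \emph{Manin pair} is a Courant algebroid with one Dirac structure $A$. Together with a Lagrangian complement of $A$ it is the same as a quasi--Lie bialgebroid, and changing the complement is the operation of twisting. Taking $B=A$ in Theorem \ref{thm:min} gives the following.

\begin{cor}\label{cor:quasi}
For every Manin pair $(E,A)$, the pullback $(s^!E,s^!A)$ along $s\co A^*\to M$ has, near the zero section, a complementary Dirac structure with slice $A$. The germ of the resulting Lie bialgebroid, and hence that of its cotangent double $T^*(s^!A)$, is determined up to isomorphism by $(E,A)$.
\end{cor}

Thus every quasi--Lie bialgebroid can be twisted into a Lie bialgebroid once it has been pulled back to a neighbourhood of the zero section of $A^*$. The dual of this Lie bialgebroid is the image of $s^!A$ under a flow, so the two Lie algebroids are isomorphic near $M$, over a diffeomorphism which fixes $M$.

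\end{document}
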